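\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\axs}{\langle x,x^*\rangle}
\newcommand{\rC}{\mathfrak{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\finite}{\mathrm{finite}}
\newcommand{\rad}[2]{\sqrt[(#1)]{#2}}
\newcommand{\radS}[2]{\sqrt[(#1)+]{#2}}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Helton--Klep--Nelson Positivstellensatz]
{A short proof of the Positivstellensatz on a\\
free variety intersect a spectrahedron}
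\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Helton, Klep and Nelson \cite{HKN} describes the noncommutative
matrix polynomials $p$ that are nonnegative wherever a linear pencil $L$ is
positive semidefinite and a finitely generated left module $I$ vanishes. They
are the polynomials
\[
 p=\sum_i^{\finite}p_i^*p_i+\sum_j^{\finite}q_j^*Lq_j
   +\sum_k^{\finite}(r_k^*\iota_k+\iota_k^*r_k)
\]
with the $\iota_k$ in the $L$-real radical of $I$, and all terms can be taken
from explicit finite-dimensional spaces.

This paper gives a short, self-contained proof. It covers arbitrary pencils,
strict as well as non-strict inequalities, and the original chip space and size
bounds. There are two steps:
\begin{enumerate}[\rm(1)]
\item one compact set, containing $-p$, is separated from a subspace;
\item a tuple of matrices is read off from the values of the separating
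functional.
\end{enumerate}
No flat extensions, monomial orders, generators of the radical, closedness of
cones or perturbations of functionals are needed. An example shows that the
fullness of the chip space, which the original proof also uses, cannot be
dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We begin with the language of \cite{HKN}, which takes up
\S\S\ref{ss:not}--\ref{ss:rad}. The Positivstellensatz is Theorem
\ref{thm:main} in \S\ref{ss:overview}, where we also explain what makes the
present proof short. Earlier work and the plan of the paper are discussed in
\S\ref{ss:guide}.

\subsection{Notation}\label{ss:not}
Let $\R\axs$ be the real free algebra on the \df{letters}
$x_1,\dots,x_g$, $x_1^*,\dots,x_g^*$, and let $\R^{\nu\times\ell}\axs$ be the
space of $\nu\times\ell$ matrices over it. A subscript $d$ restricts to degree
at most $d$. The \df{involution} $*$ exchanges $x_k$ with $x_k^*$, reverses
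words and transposes matrices, and $p$ is \df{symmetric} if $p^*=p$. For
$X\in(\R^{n\times n})^g$, the block matrix $p(X)$ is obtained by substituting
$X_k$ for $x_k$, and its transpose $X_k^*$ for $x_k^*$, in each entry of $p$.

A product of subspaces stands for the span of the products of their elements.
Thus, for a space of rows $U\subseteq\R^{1\times\ell}\axs$, the space
$\R^{\nu\times1}U$ consists of the $\nu\times\ell$ matrices with all rows in
$U$. The standard basis of $\R^{1\times\ell}$ is $e_1,\dots,e_\ell$, and
$E_{ij}$ denotes a matrix unit. All sums are finite.

\subsection{Linear Pencils and Zero Sets}
A symmetric $L\in\R^{\nu\times\nu}\axs_1$ is called a \df{linear pencil}.
Nothing is assumed about $L(0)$, so the solution set of $L(X)\succeq0$ may be
unbounded, without interior, or empty.

By a \df{left module} we mean a left $\R\axs$-submodule $I$ of
$\R^{1\times\ell}\axs$. If a matrix $f$ has its rows in $I$, then so does every
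product $hf$. The \df{zero set} $V(I)$ is the set of pairs
$(X,v)\in(\R^{n\times n})^g\times\R^{\ell n}$, of any \df{size} $n$, such that
$\iota(X)v=0$ for all $\iota\in I$. It suffices to check this on generators of
$I$.

\subsection{Right Chip Spaces}
A \df{monomial} is a row $we_i$, where $w$ is a word. Its \df{right chips} are
the monomials $w_2e_i$ with $w=w_1w_2$. A \df{right chip space} is a subspace
$\rC\subseteq\R^{1\times\ell}\axs$, spanned by monomials, which contains
$w_2w_3e_i$ as soon as it contains $w_1w_2w_3e_i$ and $w_3e_i$. It is \df{full}
if it contains every right chip of each of its monomials, and \df{finite} if
$\dim\rC<\infty$. The basic full finite example is $\R^{1\times\ell}\axs_d$.

\subsection{Real Radicals}\label{ss:rad}
Let $J$ be a left module, and consider relations
\begin{equation}\label{eq:real}
 \sum_i p_i^*p_i+\sum_j q_j^*Lq_j\in\R^{\ell\times1}J+J^*\R^{1\times\ell},
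 \qquad p_i\in\rC,\quad q_j\in\R^{\nu\times1}\rC.
\end{equation}
The module $J$ is \df{$(L,\rC)$-real} if every such relation forces $p_i\in J$
and $Lq_j\in\R^{\nu\times1}J$ for all $i,j$. It is \df{strongly
$(L,\rC)$-real} if every such relation forces $p_i\in J$ and
$q_j\in\R^{\nu\times1}J$. The second property implies the first.

Both properties hold for $\R^{1\times\ell}\axs$ and pass to intersections. Hence
a left module $I$ lies in a smallest $(L,\rC)$-real left module
$\rad{L,\rC}{I}$, and in a smallest strongly $(L,\rC)$-real one,
$\radS{L,\rC}{I}$. These are its \df{real radicals}. For
$\rC=\R^{1\times\ell}\axs$ they are written $\rad{L}{I}$ and $\radS{L}{I}$.

\subsection{Overview. The main theorem and its proof}\label{ss:overview}
Our goal is the following result.

\begin{theorem}[{\cite[Theorem 1.9]{HKN}}]\label{thm:main}
Fix a linear pencil $L\in\R^{\nu\times\nu}\axs$, a full finite right chip space
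$\rC\subseteq\R^{1\times\ell}\axs$, and a left module $I$ with generators in
$\R\axs_1\rC$. For a symmetric $p\in\rC^*\R\axs_1\rC$ and a left module $J$,
consider certificates
\begin{equation}\label{eq:cert}
\begin{gathered}
 p=\sum_i p_i^*p_i+\sum_j q_j^*Lq_j+\sum_k(r_k^*\iota_k+\iota_k^*r_k),\\
 p_i,r_k\in\rC,\qquad q_j\in\R^{\nu\times1}\rC,\qquad
 \iota_k\in J\cap\R\axs_1\rC.
\end{gathered}
\end{equation}
\begin{enumerate}[\rm(1)]
\item A certificate with $J=\rad{L,\rC}{I}$ exists if and only if
$v^*p(X)v\ge0$ for all $(X,v)\in V(I)$ with $L(X)\succeq0$.
\item A certificate with $J=\radS{L,\rC}{I}$ exists if and only if
$v^*p(X)v\ge0$ for all $(X,v)\in V(I)$ with $L(X)\succ0$.
\end{enumerate}
\end{theorem}

The proof is given in \S\ref{ss:proof}.

\begin{remark}\label{rem:full}
The statement in \cite{HKN} says ``finite chip space'', without the word
``full''. Fullness has to be understood there. The proof in \cite{HKN} goes
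through \cite[Lemma 3.7]{HKN}, which assumes it, and in \cite{Nel} it is part of
the definition of a right chip space. Without it both (1) and (2) are false, as
Example \ref{ex:notfull} shows. We have also corrected the number of rows of
$q_j$ in (1), which is misprinted there as $\ell$.
\end{remark}

The original proof separates $p$ from the certificates by a linear functional
$\lambda$, and then represents $\lambda$ by matrices. We keep this standard
outline and remove its three laborious parts.
\begin{enumerate}[\rm(i)]
\item \emph{The structure of the radical.} In \cite{HKN} one locates generators
of $J$ (Proposition 2.4) and determines the part of
$\R^{\ell\times1}J+J^*\R^{1\times\ell}$ lying in $\rC^*\R\axs_1\rC$, by a lemma
from \cite{Nel}. We ask $\lambda$ to annihilate only the terms
$r^*\iota+\iota^*r$ that are allowed in \eqref{eq:cert}. Then nothing about $J$
is needed beyond its definition.
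\item \emph{The construction of $\lambda$.} Lemmas 3.4--3.6 of \cite{HKN} use
Gram matrices, Bohnenblust's dichotomy, a case distinction, and a perturbation
by a second functional. We put $-p$ into the same compact set as the normalized
weighted squares. One separation then gives all the strict inequalities at once.
\item \emph{Flat extensions.} In \cite[\S3.2]{HKN}, $\lambda$ is extended to a
positive functional on all of $\R^{\ell\times\ell}\axs$ by the flat extension
theorem of \cite{Nel}. We do not extend $\lambda$. The numbers
$\lambda(c^*x_kb)$, for $b,c\in\rC$, already are the matrix coefficients of
$X_k$.
\end{enumerate}
In particular, the theory of $\rC$-orders and $\rC$-bases in
\cite[\S\S2--4]{Nel}, on which (i) and (iii) rest, drops out. Apart from linear
algebra we use only that the convex hull of a compact subset of $\R^m$ is
compact.

\subsection{Context and Reader's Guide}\label{ss:guide}
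Theorem \ref{thm:main} contains the sum of squares theorem of Helton
\cite{Hel} and McCullough \cite{McC} for real matrix polynomials, the Convex
Positivstellensatz for monic pencils of Helton, Klep and McCullough \cite{HKM},
and the Real Nullstellensatz of \cite{CHMN,Nel}. These special cases have been
taken further. The Convex Positivstellensatz is surveyed in \cite{Vol} and
extended to operator coefficients in \cite{Zal,JKM,JKV}. Cimpri\v c \cite{Cim}
recently gave an algebraic proof of the Real Nullstellensatz, in which no pencil
appears, without Gr\"obner bases or the Gelfand--Naimark--Segal (GNS)
construction. For Theorem \ref{thm:main} itself, the only earlier proof we know
is the original one.

The tools used below have known sources. Lemma \ref{lem:gns} adapts the
truncated GNS construction of \cite[\S2]{McC} and \cite[\S2.4]{HKM} to a
functional that has a kernel and is defined only on $\rC^*\R\axs_1\rC$. It takes
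the place of \cite[Corollary 3.3]{HKN}. Separating the convex hull of a
quadratic image of a sphere is a classical way to prove Gordan-type
alternatives; see \cite{Din,Boh} and the survey \cite{HUT}. The passage to a
complement $K$ in Lemma \ref{lem:sep} comes from the truncated test modules of
\cite[\S3.3]{HKN}. Our contribution is the arrangement (i)--(iii), in which
these elementary tools suffice for the whole theorem.

\S\ref{sec:real} treats the easy implication.
\S\ref{sec:fun} contains the two lemmas behind the converse.
\S\ref{sec:main} proves Theorem \ref{thm:main} and recovers its main
consequences.
\S\ref{sec:full} shows that fullness is needed.

\section{Vanishing of the Real Radicals}\label{sec:real}

In this section we check that the radicals vanish at the points where $p$ is
tested. The argument is the usual one, cf.~\cite[Proposition 2.1]{HKN}.

\begin{lemma}\label{lem:easy}
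Let $\rC$ be any right chip space, $I$ a left module and $(X,v)\in V(I)$. If
$L(X)\succeq0$, then $(X,v)\in V\big(\rad{L,\rC}{I}\big)$. If $L(X)\succ0$, then
$(X,v)\in V\big(\radS{L,\rC}{I}\big)$.
\end{lemma}

\begin{proof}
The left module $J=\{f\in\R^{1\times\ell}\axs\mid f(X)v=0\}$ contains $I$.
Applying $f\mapsto v^*f(X)v$ to a relation \eqref{eq:real} gives
\[
 \sum_i\|p_i(X)v\|^2+\sum_j\|L(X)^{1/2}q_j(X)v\|^2=0.
\]
Hence $p_i(X)v=0$ and $L(X)q_j(X)v=0$, so $J$ is $(L,\rC)$-real. If
$L(X)\succ0$, then also $q_j(X)v=0$, so $J$ is strongly $(L,\rC)$-real. In
either case $J$ contains the radical in question.
\end{proof}

\section{Positive Linear Functionals on $\rC^*\R\axs_1\rC$}\label{sec:fun}

Throughout this section $\rC$ is a full finite right chip space, $J$ is a left
module, and
\[
 W:=\rC^*\R\axs_1\rC,\qquad J':=J\cap\R\axs_1\rC.
\]
The space $W$ is finite dimensional and closed under $*$. It contains
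$\rC^*\rC$ and $\rC^*J'$. Since $\deg L\le1$, it also contains $q^*Lq'$ for all
$q,q'\in\R^{\nu\times1}\rC$. A linear functional $\lambda$ on $W$ is
\df{symmetric} if $\lambda(f^*)=\lambda(f)$ for all $f\in W$.

\subsection{From Functionals to Matrices}

\begin{lemma}\label{lem:gns}
Let $\lambda\neq0$ be a symmetric linear functional on $W$ that vanishes on
$\rC^*J'$ and satisfies $\lambda(c^*c)>0$ for all $c\in\rC\setminus J$. Then
there is a pair $(X,v)$ of size $n=\dim\rC-\dim(J\cap\rC)\geq1$ such that
\begin{enumerate}[\rm(1)]
\item $\{c(X)v\mid c\in\rC\}=\R^n$;
\item $v^*f(X)v=\lambda(f)$ for all $f\in W$;
\item $\iota(X)v=0$ for all $\iota\in J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\R\axs_1$ consider the bilinear form
\[
 (b,c)\longmapsto\lambda(c^*ab)=\lambda(b^*a^*c)
\]
on $\rC$. It vanishes if $b\in J$, since then $ab\in J'$, and likewise if
$c\in J$. So it descends to $\cH=\rC/(J\cap\rC)$, and $\cH\neq\{0\}$ because
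$\lambda\ne0$. For $a=1$ the form is an inner product, and we identify $\cH$
with $\R^n$ by an orthonormal basis. Write $[c]$ for the class of $c$, and let
$X_k$ be the matrix representing the form for $a=x_k$. By the symmetry of
$\lambda$, its transpose represents the form for $a=x_k^*$. Therefore
\begin{equation}\label{eq:form}
 \big\langle a(X)[b],[c]\big\rangle=\lambda(c^*ab)
 \qquad\text{for all } a\in\R\axs_1,\ b,c\in\rC.
\end{equation}

Let $v\in\R^{\ell n}$ have blocks $v_i=[e_i]$ if $e_i\in\rC$, and $v_i=0$
otherwise. If $y$ is a letter and both $b$ and $yb$ lie in $\rC$, then for $a=y$
the right side of \eqref{eq:form} is $\langle[yb],[c]\rangle$. Hence
$y(X)[b]=[yb]$. As $\rC$ is full, each of its monomials is built from some
$e_i\in\rC$, one letter at a time, without leaving $\rC$. It follows that
\[
 c(X)v=[c]\qquad\text{for all }c\in\rC.
\]
This gives (1). It also turns \eqref{eq:form} into
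$v^*(c^*ab)(X)v=\lambda(c^*ab)$, which gives (2). Finally, for $\iota\in J'$ and
$c\in\rC$ we get $\langle\iota(X)v,c(X)v\rangle=\lambda(c^*\iota)=0$ from (2),
so (3) follows from (1).
\end{proof}

\subsection{The Separating Functional}

\begin{lemma}\label{lem:sep}
Suppose $J$ is $(L,\rC)$-real, and $p=p^*\in W$ has no certificate
\eqref{eq:cert}. Then there is a symmetric linear functional $\lambda$ on $W$
such that
\begin{enumerate}[\rm(a)]
\item $\lambda(p)<0$;
\item $\lambda$ vanishes on $\rC^*J'$;
\item $\lambda(c^*c+q^*Lq)\ge0$ for all $c\in\rC$ and $q\in\R^{\nu\times1}\rC$,
with equality only if $c\in J$ and $Lq\in\R^{\nu\times1}J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\hat L=1\oplus L$ and $U=\R^{(1+\nu)\times1}\rC$, so that
$u^*\hat Lu=c^*c+q^*Lq$ for $u=\binom{c}{q}\in U$. Let $Z$ be the subspace of
those $u\in U$ for which all rows of $\hat Lu$ lie in $J$, and hence in $J'$.
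Write $U=Z\oplus K$, fix a norm on $K$, and set
\begin{align*}
 S&=\{-p\}\cup\{\kappa^*\hat L\kappa\mid\kappa\in K,\ \|\kappa\|=1\},\\
 N&=\Span\{r^*\iota+\iota^*r\mid r\in\rC,\ \iota\in J'\}.
\end{align*}
Both sets consist of symmetric elements of $W$. The set $S$ is compact, and
$N\subseteq\R^{\ell\times1}J+J^*\R^{1\times\ell}$.

We claim that $\conv S$ does not meet $N$. Otherwise, after absorbing the square
roots of the convex weights into the $\kappa$'s, we have
\[
 -\alpha p+\sum_j\kappa_j^*\hat L\kappa_j\in N,\qquad
 \alpha\ge0,\quad\kappa_j\in K,\quad\alpha+\sum_j\|\kappa_j\|^2=1.
\]
If $\alpha>0$, dividing by $\alpha$ gives a certificate for $p$, contrary to the
hypothesis. If $\alpha=0$, this is a relation \eqref{eq:real}. Since $J$ is
$(L,\rC)$-real, every $\kappa_j$ then lies in $Z\cap K=\{0\}$, contrary to
$\sum_j\|\kappa_j\|^2=1$.

Since $\conv S$ is compact, some linear functional $\mu$ on $W$ is zero on $N$
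and strictly positive on $S$. (Give $W/N$ an inner product, and pair with the
point of least norm in the image of $\conv S$.) The functional
$\lambda(f)=\mu(f+f^*)$ has the same two properties and is symmetric. This gives
(a) and (b).

For (c), write $u=z+\kappa$ with $z\in Z$ and $\kappa\in K$. Then
\[
 u^*\hat Lu=\kappa^*\hat L\kappa+u^*(\hat Lz)+\big(\kappa^*(\hat Lz)\big)^*,
\]
and $\lambda$ annihilates the last two terms by (b). So
$\lambda(u^*\hat Lu)=\lambda(\kappa^*\hat L\kappa)$. This is positive if
$\kappa\neq0$. If $\kappa=0$ it is zero and $u\in Z$, that is, $c\in J$ and
$Lq\in\R^{\nu\times1}J$.
\end{proof}

\section{Main Results}\label{sec:main}

We now combine the three lemmas, and then derive the principal corollaries of
\cite[\S4]{HKN}.

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}
Let $J=\rad{L,\rC}{I}$ in case (1) and $J=\radS{L,\rC}{I}$ in case (2). In both
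cases $J$ is $(L,\rC)$-real.

Suppose $p$ has a certificate, and let $(X,v)$ be one of the pairs to be tested.
Then $\iota_k(X)v=0$ by Lemma \ref{lem:easy}, and the other terms of
\eqref{eq:cert} contribute nonnegatively to $v^*p(X)v$.

Suppose $p$ has no certificate, and take $\lambda$ from Lemma \ref{lem:sep}. By
(a), (b), and (c) with $q=0$, it satisfies the hypotheses of Lemma
\ref{lem:gns}. Let $(X,v)$ be the resulting pair. The generators of $I$ lie in
$J'$, so $(X,v)\in V(I)$. Moreover,
\[
 v^*p(X)v=\lambda(p)<0.
\]
By Lemma \ref{lem:gns}(1), every $\xi\in\R^{\nu n}$ equals $q(X)v$ for some
$q\in\R^{\nu\times1}\rC$, and then
\[
 \xi^*L(X)\xi=\lambda(q^*Lq)\ge0.
\]
Hence $L(X)\succeq0$, which proves (1).

In case (2), suppose $\xi^*L(X)\xi=0$. Then $Lq\in\R^{\nu\times1}J$ by (c), so
$q^*Lq\in\R^{\ell\times1}J$. Since $J$ is strongly $(L,\rC)$-real, the rows of
$q$ lie in $J\cap\rC\subseteq J'$, and so $\xi=q(X)v=0$. Hence $L(X)\succ0$,
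which proves (2).
\qed

\begin{remark}
The proof applies word for word to symmetric variables $x_k=x_k^*$, because
\eqref{eq:form} then makes each $X_k$ symmetric. This covers the version of the
theorem in \cite[\S9]{HKN}, again for full $\rC$.
\end{remark}

\subsection{Size and Degree Bounds}

\begin{corollary}
In either part of Theorem {\rm\ref{thm:main}} it suffices to test pairs $(X,v)$
of size $\dim\rC-\dim(J\cap\rC)$.
\end{corollary}

\begin{proof}
This is the size of the pair constructed in \S\ref{ss:proof}.
\end{proof}

\begin{corollary}\label{cor:deg}
Let $I$ be generated in degree at most $d+1$, and let
$p\in\R^{\ell\times\ell}\axs_{2d+1}$ be symmetric. Then $v^*p(X)v\geq0$ for all
$(X,v)\in V(I)$ with $L(X)\succeq0$ if and only if $p$ is a sum as in
\eqref{eq:cert}, with $p_i,q_j,r_k$ of degree at most $d$ and
$\iota_k\in\rad{L}{I}$ of degree at most $d+1$. The same holds for $L(X)\succ0$
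and $\radS{L}{I}$.
\end{corollary}

\begin{proof}
Such a sum is nonnegative by Lemma \ref{lem:easy}. For the converse, apply
Theorem \ref{thm:main} with $\rC=\R^{1\times\ell}\axs_d$. The inclusions
$\rad{L,\rC}{I}\subseteq\rad{L}{I}$ and $\radS{L,\rC}{I}\subseteq\radS{L}{I}$
are immediate from the definitions.
\end{proof}

\subsection{The Real Nullstellensatz}
For $L=1$ the next statement is the theorem of \cite{CHMN,Nel}.

\begin{corollary}
Let $I$ be a finitely generated left module and $f\in\R^{1\times\ell}\axs$. Then
$f\in\rad{L}{I}$ if and only if $f(X)v=0$ for all $(X,v)\in V(I)$ with
$L(X)\succeq0$. The same holds for $\radS{L}{I}$ and $L(X)\succ0$.
\end{corollary}

\begin{proof}
Let $J$ be the radical in question. Its elements vanish as stated by Lemma
\ref{lem:easy}. Conversely, if $f$ vanishes as stated, then Corollary
\ref{cor:deg} applies to $p=-f^*f$ for large $d$. It gives
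\[
 f^*f+\sum_ip_i^*p_i+\sum_jq_j^*Lq_j\in\R^{\ell\times1}J+J^*\R^{1\times\ell},
\]
and hence $f\in J$.
\end{proof}

\subsection{The Convex Positivstellensatz}
For $I=\{0\}$ and a monic pencil the radical disappears, and we obtain the chip
space form of \cite[Theorem 1.1(2)]{HKM}.

\begin{corollary}
Let $L$, $\rC$ and $p$ be as in Theorem {\rm\ref{thm:main}}, with
$L(0)=\Id_\nu$. Then $L(X)\succeq0$ implies $p(X)\succeq0$ for all $X$ if and
only if $p=\sum_ip_i^*p_i+\sum_jq_j^*Lq_j$ for some $p_i\in\rC$ and
$q_j\in\R^{\nu\times1}\rC$.
\end{corollary}

\begin{proof}
It suffices to show that $\{0\}$ is $(L,\rC)$-real. Suppose the $p_i$ and $q_j$
are not all zero. Let $w$ be a shortest word occurring in any of them, and let
$P_i$ and $Q_j$ be its coefficients. The coefficient of $w^*w$ in
$\sum_ip_i^*p_i+\sum_jq_j^*Lq_j$ is $\sum_iP_i^*P_i+\sum_jQ_j^*Q_j\neq0$.
\end{proof}

\section{Chip Spaces That Are Not Full}\label{sec:full}

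Fullness was used once, to obtain $c(X)v=[c]$ in Lemma \ref{lem:gns}. In this
section we justify Remark \ref{rem:full} by showing that the theorem fails
without it.

\begin{exa}\label{ex:notfull}
Let $g=\ell=\nu=1$, write $x=x_1$, and take
\[
 L=1,\qquad\rC=\Span\{x,x^*\},\qquad I=\R\axs\,x^2,\qquad p=x^2+(x^*)^2.
\]
Then $\rC$ is a finite right chip space, but $1\notin\rC$. We have
$x^2\in\R\axs_1\rC$ and $p\in\rC^*\rC$, and $v^*p(X)v=2v^*X^2v=0$ on $V(I)$.
Since $L=1$, the two radicals coincide, and so do the two parts of Theorem
\ref{thm:main}.

Suppose $p$ had a certificate \eqref{eq:cert}. The pair $(tE_{12},v)$ lies in
$V(I)$ for all $t\in\R$ and $v\in\R^2$, so $\iota_k(tE_{12})=0$ by Lemma
\ref{lem:easy}. As an element of $\R\axs_1\rC$, each $\iota_k$ is the sum of a
linear form $\alpha x+\beta x^*$ and a homogeneous quadratic. The coefficient of
$t$ in $\iota_k(tE_{12})$ is $\alpha E_{12}+\beta E_{21}$, so $\alpha=\beta=0$.
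Thus the last sum in \eqref{eq:cert} has only terms of degree three, while $p$
and the other two sums have only terms of degree two. Hence $p$ is a sum of
hermitian squares. This is impossible, since $p(E_{12}-E_{21})=-2\Id_2$.
\end{exa}

If a finite right chip space is not full, Theorem \ref{thm:main} still applies
after the missing right chips are adjoined. This keeps the hypotheses on $I$ and
$p$, and does not raise the largest degree occurring in $\rC$.

\begin{thebibliography}{CHMN13}

\bibitem[Boh48]{Boh}
F. Bohnenblust: Joint positiveness of matrices, {\em technical report},
California Institute of Technology, 1948.

\bibitem[Cim26]{Cim}
J. Cimpri\v c: Rings in which every semiprime left ideal is an intersection of
prime left ideals, {\em preprint}, arXiv:2611.03967.

\bibitem[CHMN13]{CHMN}
J. Cimpri\v c, J.W. Helton, S. McCullough, C.S. Nelson: A non-commutative real
Nullstellensatz corresponds to a non-commutative real ideal; algorithms,
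{\em Proc. Lond. Math. Soc.} {\bf 106} (2013) 1060--1086.

\bibitem[Din43]{Din}
L.L. Dines: On linear combinations of quadratic forms,
{\em Bull. Amer. Math. Soc.} {\bf 49} (1943) 388--393.

\bibitem[Hel02]{Hel}
J.W. Helton: ``Positive'' noncommutative polynomials are sums of squares,
{\em Ann. of Math.} (2) {\bf 156} (2002) 675--694.

\bibitem[HKM12]{HKM}
J.W. Helton, I. Klep, S. McCullough: The convex Positivstellensatz in a free
algebra, {\em Adv. Math.} {\bf 231} (2012) 516--534.

\bibitem[HKN14]{HKN}
J.W. Helton, I. Klep, C.S. Nelson: Noncommutative polynomials nonnegative on a
variety intersect a convex set, {\em J. Funct. Anal.} {\bf 266} (2014)
6684--6752. Statement numbers refer to arXiv:1308.0051.

\bibitem[HUT02]{HUT}
J.-B. Hiriart-Urruty, M. Torki: Permanently going back and forth between the
``quadratic world'' and the ``convexity world'' in optimization,
{\em Appl. Math. Optim.} {\bf 45} (2002) 169--184.

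\bibitem[JKM26]{JKM}
A. Jindal, I. Klep, S. McCullough: Operator-valued Positivstellens\"atze on
matrix convex sets and free products of finite abelian groups, {\em preprint},
arXiv:2604.27062.

\bibitem[JKV26]{JKV}
A. Jindal, I. Klep, J. Vol\v ci\v c: Noncommutative rational
Positivstellens\"atze with operator coefficients, {\em preprint},
arXiv:2611.17493.

\bibitem[McC01]{McC}
S. McCullough: Factorization of operator-valued polynomials in several
non-commuting variables, {\em Linear Algebra Appl.} {\bf 326} (2001) 193--203.

\bibitem[Nel13]{Nel}
C.S. Nelson: A real Nullstellensatz for matrices of non-commutative polynomials,
{\em preprint}, arXiv:1305.0799.

\bibitem[Vol24]{Vol}
J. Vol\v ci\v c: Linear matrix pencils and noncommutative convexity,
arXiv:2407.08450.

\bibitem[Zal17]{Zal}
A. Zalar: Operator Positivstellens\"atze for noncommutative polynomials positive
on matrix convex sets, {\em J. Math. Anal. Appl.} {\bf 445} (2017) 32--80.

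\end{thebibliography}

\end{document}
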